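\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\Sha}{{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont Sh}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\pp}{\mathfrak p}
\newcommand{\HH}{\mathbf H}
\newcommand{\nn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\aug}{aug}
\let\epsilon\varepsilon
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
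\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Selmer and Shafarevich--Tate groups at arbitrary primes]{On the structure of Selmer and Shafarevich--Tate groups\\of modular forms at arbitrary primes and in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At primes with large Galois image, theorems of Kolyvagin and Masoero express the invariants of Shafarevich--Tate groups through the divisibility of derived Heegner classes. We consider any newform of even weight on $\Gamma_0(N)$ and any prime. When the basic Heegner cycle is non-torsion, we prove that Kolyvagin's formula, stated for two canonical lattices and with an Eisenstein correction term, holds if and only if no non-zero Selmer class dies over the field cut out by the Galois representation. This condition is automatic at odd primes outside a short list of residual types, and it can fail at $2$. In higher rank the known theorems leave one corank and several invariants undetermined. Assuming Kolyvagin's conjecture, we recover all of them from divisibility indices. For a large class of ordinary primes we give a version that does not need the conjecture.
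\end{abstract}

\maketitle

\section{Introduction}

The Shafarevich--Tate group of an elliptic curve measures the difference between its Selmer group and its group of rational points. For a curve over $\Q$ with a non-torsion Heegner point, Kolyvagin proved that this group is finite and computed its $p$-primary part for almost all $p$ (\cite{Ko1}, \cite{McC}). Its invariants are the successive differences of a sequence $M_0\geq M_1\geq\cdots$, where $M_j$ measures the divisibility of the derived Heegner classes whose conductor has $j$ prime factors. Masoero extended this to higher weight (\cite{Ma}), using the Heegner cycles of Nekov\'a\v r (\cite{Ne}). Both authors also obtained partial results on Selmer groups of higher rank (\cite{Ko2}, \cite[\S8]{Ma}).

In this paper we find the exact range of validity of the structure theorem, and we compute the invariants that were missing in higher rank.

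Let $f=\sum a_nq^n\in S_k(\Gamma_0(N))$ be a newform of even weight $k\geq2$, possibly CM, and let $\epsilon$ be the sign of its functional equation. Let $K$ be an imaginary quadratic field of discriminant $-D<-4$ in which every prime factor of $N$ splits, and let $\eta$ be its quadratic character. Let $\pp\,|\,p$ be \emph{any} prime of the Hecke field $F$ of $f$. Write $\OO$ for the valuation ring of $F_\pp$, $\varpi$ for a uniformizer and $\DD$ for $F_\pp/\OO$. Let $V$ be the self-dual twist of the $\pp$-adic representation of $f$, and put $V_+:=V$, $V_-:=V\otimes\eta$.

For $s=\pm$ let $T_s\subset V_s$ be the Galois-stable lattice generated by a vector on which complex conjugation acts as $-1$, and set $W_s:=V_s/T_s$. In \S\ref{ss:lattices} we attach to these lattices two integers $\beta_+=0$ and $\beta_-\geq0$. If $p$ is odd and the residual representation $\bar\rho$ is irreducible, then $\beta_-=0$, the lattices coincide, and the Bloch--Kato Selmer groups $H^1_f(\Q,W_\pm)$ are the two eigenspaces of the Selmer group over $K$. Let $L$ be the field cut out by $V_+\oplus V_-$, and put
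\[ \Sha_s:=H^1_f(\Q,W_s)\big/H^1_f(\Q,W_s)_{\rm div},\qquad Z_s:=\ker\bigl(H^1_f(\Q,W_s)\longrightarrow H^1(L,W_s)\bigr). \]

Let $S_j(M)$ be the set of products of $j$ distinct Kolyvagin primes of level $p^M$. The Kolyvagin class of $n\in S_j(M)$ has sign $s_j:=(-1)^{j+1}\epsilon$, and we write $\omega(n)$ for its divisibility index (\S\ref{ss:classes}). Define
\[ M_j:=\lim_{M\to\infty}\min\{\omega(n)\mid n\in S_j(M)\},\qquad N_j:=M_j-M_{j+1}+\beta_{s_j}. \]
The number $M_0$ is finite exactly when the basic Heegner cycle $y_0$ over $K$ is non-torsion. In that case $\Sha_s$ agrees with the Shafarevich--Tate group defined through Abel--Jacobi images. Written in terms of $\OO$-modules, the main result of \cite{Ma} is the following.

\begin{theorem}[Masoero]
Suppose that $k\geq4$, $N\geq3$ and $f$ is not CM. Suppose that $p$ is unramified in $F$ and prime to $6ND(k-2)!\varphi(N)[\OO_F:\Z[a_n]_n]$, and that the $p$-adic Galois image is as large as possible. If $y_0$ is non-torsion, then $\Sha_+\oplus\Sha_-\simeq\bigoplus_j(\OO/\varpi^{M_j-M_{j+1}})^2$.
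\end{theorem}

Our first result replaces all the assumptions on $f$ and $\pp$ by one condition, which is necessary as well as sufficient.

\begin{theorem}\label{thm:sha}
Suppose that $y_0$ is non-torsion. Then all $M_j$ are finite, and the following are equivalent:
\begin{enumerate}
\item $Z_+=Z_-=0$;
\item all $N_j$ are non-negative and
\[ \Sha_\epsilon\simeq\bigoplus_{j\ {\rm even}}(\OO/\varpi^{N_j})^2,\qquad\Sha_{-\epsilon}\simeq\bigoplus_{j\ {\rm odd}}(\OO/\varpi^{N_j})^2. \]
\end{enumerate}
They hold if $p$ is odd and one of the following is true:
\begin{enumerate}
\item[(a)] $\bar\rho$ is irreducible and, when $p=3$, is not induced from $\Q(\sqrt{-3})$;
\item[(b)] $\bar\rho^{\rm ss}=\psi_1\oplus\psi_2$, and neither $\psi_i$ agrees on $G_K$ with $1$ or with $(\psi_1/\psi_2)^{\pm p^a}$ for some $a\geq0$.
\end{enumerate}
They fail for the curve $y^2=x^3-2x$ at $p=2$.
\end{theorem}

Thus $p$ may divide $ND$, be smaller than the weight or ramify in $F$. Case (b) includes the discriminant form of weight $12$ at $p=691$. At such Eisenstein primes $\beta_->0$, and the theorem gives $M_{j+2}=M_j+\beta_-$ for large $j$. So the sequence $(M_j)$, which is non-increasing in the classical setting, tends to infinity.

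Now drop the assumption on $y_0$. By \emph{Kolyvagin's conjecture} we mean the assertion that some $M_j$ is finite; let $\mu$ be the least such $j$. The theorems of \cite{Ko2} and \cite[\S8]{Ma} (see also \cite[\S5]{LV}) show that one eigenspace has corank $\mu+1$. For the other they only bound the corank by $\mu$, and they do not compute its $\mu$ largest invariants. This is why Kim recovers the whole Selmer group from Heegner indices only when the coranks differ by one, and otherwise uses modular symbols (\cite[\S2]{Ki1}).

To reach the missing invariants we prescribe some of the Kolyvagin primes. For a sequence $\mm=(m_M)_{M\geq1}$ with $m_M\in S_i(M)$ put $|\mm|:=i$, and for $J\geq i$ put
\[ M_J(\mm):=\lim_M\min\{\omega(n)\mid n\in S_J(M),\ m_M\,|\,n\}\in\Z_{\geq0}\cup\{\infty\}. \]
The limit is taken along a fixed non-principal ultrafilter $\UU$. Define
\begin{equation}\label{eq:Nhat}
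\widehat N_j:=\beta_{s_j}+\sup_\mm\bigl(M_{j+2|\mm|}(\mm)-M_{j+2|\mm|+1}(\mm)\bigr),
\end{equation}
where $\mm$ runs over the sequences for which the subtracted term is finite. We read $\OO/\varpi^\infty$ as $\DD$.

\begin{theorem}\label{thm:sel}
Assume Kolyvagin's conjecture for $(f,K,\pp)$.
\begin{enumerate}
\item For every $\pp$ and every $j\geq0$, the corank of $H^1_f(\Q,W_{-s_j})$ has the parity of $j$. It exceeds $j$ if and only if one of the differences in \eqref{eq:Nhat} is infinite.
\item If $Z_+=Z_-=0$, for instance in cases {\rm(a)} and {\rm(b)} above, then
\[ H^1_f(\Q,W_\epsilon)\simeq\bigoplus_{j\ {\rm even}}(\OO/\varpi^{\widehat N_j})^2,\qquad H^1_f(\Q,W_{-\epsilon})\simeq\DD\oplus\bigoplus_{j\ {\rm odd}}(\OO/\varpi^{\widehat N_j})^2, \]
and $\widehat N_j=N_j$ for $j\geq\mu$.
\end{enumerate}
\end{theorem}

To our knowledge the formula for $j<\mu$ is new even for elliptic curves. Kolyvagin's conjecture is known in many cases in weight $2$ (\cite{Zh}, \cite{Sw}, \cite{BCGS}, \cite{Ki2}, \cite{LZ}) and, under additional hypotheses, in higher weight (\cite{LV}, \cite{LPV}, \cite{DR}). We do not prove it. At the following primes, however, we can do without it.

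\begin{theorem}\label{thm:ord}
Suppose that $p\nmid ND$ and $a_p\in\OO^\times$. If $k>2$, suppose also that $D$ is odd, $p$ splits in $K$ and $p\nmid2(k-1)!\varphi(N)$. Then the system of Kolyvagin classes has a finite order of vanishing $a$ along the anticyclotomic $\Z_p$-extension of $K$. The conclusions of Theorem \ref{thm:sel} hold with no non-vanishing assumption if the classes are replaced by their coefficients of order $a$ (see \S\ref{ss:ord}) and $\epsilon$ by $(-1)^a\epsilon$.
\end{theorem}

Our strategy is to patch the Kolyvagin classes into classes in characteristic zero. The bounded errors caused by bad primes, small primes and torsion then disappear. We compare the patched classes with one another rationally, and lattices enter only through global duality, which is exact at every prime. This gives an exact formula for each index (Proposition \ref{prop:exact}), with no hypothesis on $\pp$.

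Patching along an ultrafilter is due to Sweeting (\cite{Sw}). Marannino and Zerman, building also on work of Loeffler and Zerbes, use it to prove the rank statement and one inequality of Proposition \ref{prop:exact} under residual hypotheses (\cite[Theorem C]{MZ}). Changing one self-dual local condition at a time follows Howard (\cite{Ho}), and the graph of core vertices comes from Mazur and Rubin (\cite{MR}). The relevance of $H^1(L/\Q,W_s)$ to Kolyvagin's method is well known; see \cite{LW}. Deforming the Kolyvagin classes in the anticyclotomic direction is also the starting point of \cite{Ho}, \cite{BCGS} and \cite{Ki1}.

\subsubsection*{Notation and conventions}
We fix a complex conjugation $\tau\in G_\Q$. Frobenius elements are arithmetic. Ranks, coranks and lengths ($\len$) are taken over $\OO$. A cofinitely generated $\OO$-module is isomorphic to $\bigoplus_{t\geq1}\OO/\varpi^{d_t}$ for a unique sequence $\infty\geq d_1\geq d_2\geq\cdots\geq0$, its \emph{invariants}. We often use Sah's lemma: if a central element of a group acts on a module as a scalar $z$, then $z-1$ kills the cohomology.

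\section{Galois representations and Bloch--Kato Selmer groups}

This section introduces the two lattices and studies the groups $Z_\pm$.

\subsection{Galois representations}\label{ss:reps}

The representation $V$ is absolutely irreducible (\cite{Ri}) and has cyclotomic determinant. For $\ell\nmid Np$ the characteristic polynomial of Frobenius is $X^2-b_\ell X+\ell$, where $b_\ell:=a_\ell\ell^{1-k/2}$, and its roots have absolute value $\ell^{1/2}$. Moreover $V$ is pure of weight $-1$ at every prime (\cite{Car}, \cite{Sa}). Hence, for a finite extension $E/\Q_q$, we have $H^1(E,V_s)=0$ if $q\neq p$. If $q=p$ then $H^1_e(E,V_s)=H^1_f(E,V_s)=H^1_g(E,V_s)$, and this subspace is its own annihilator (\cite[\S3]{BK}). Local conditions for a lattice are always obtained by inverse image from $V_s$, and those for $W_s$ by direct image.

\begin{lemma}\label{lem:image}
\begin{enumerate}
\item The $\Q_p[G_\Q]$-modules $V_+$ and $V_-$ are semisimple and have no common constituent.
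\item For every stable lattice $T$ the group $H^0(K^{\rm ab},V/T)$ is finite.
\item Some element of $G_K$ acts on $V$ as a scalar $z\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\overline\Q_p$ the module $V_+$ is a sum of irreducible representations attached to newforms of level $N$, and $V_-$ is such a sum for level $ND^2$. This gives (1). In particular $V\not\simeq V\otimes\eta$, so $V$ is absolutely irreducible over $K$. Thus $H^0(K^{\rm ab},V)=0$, which gives (2).

The $\Q_p$-Lie algebra of the image of $G_\Q$ is reductive. The $F_\pp$-valued trace is non-zero on it, hence on its centre. The group $G_\Q$ acts on the centre through a finite quotient. By averaging we find an element of non-zero trace that commutes with $G_\Q$ and is therefore scalar. The exponential of a small multiple of it gives (3).
\end{proof}

\subsection{Two lattices}\label{ss:lattices}

Choose a basis $e_+,e_-$ of $V$ with $\tau e_\pm=\pm e_\pm$. We identify $V_s$ with $V$ as a $G_K$-module, so that on $V_s$ the element $\tau$ fixes $e_s$ and negates $e_{-s}$. Define $T_s\subset V_s$ and $\beta_s\in\Z$ by
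\[ T_s:=\OO[G_\Q]\,e_{-s},\qquad(1+\tau)T_s=\varpi^{\beta_s}\OO e_s. \]
A generator of $T_s$ is not divisible by $\varpi$, so $T_s^{\tau=-1}=\OO e_{-s}$. The ideal $\varpi^{\beta_++\beta_-}\OO$ is generated by the traces on $V$ of $(1+\tau)g(1-\tau)h$ for $g,h\in G_\Q$. We rescale $e_+$ so that $\beta_+=0$; then $\beta_-\geq0$. For odd $p$ we get $T_+=\OO e_+\oplus\OO e_-$ and $T_-=\OO e_+\oplus\varpi^{\beta_-}\OO e_-$, and $\varpi^{\beta_-}\OO$ is the reducibility ideal of $V$.

A suitable multiple of the determinant is a perfect alternating pairing $T_s\times T_s\to\OO(1)$. It identifies $W_s$ with the Cartier dual of $T_s$. The next property is the reason for our choice of lattices.

\begin{lemma}\label{lem:lattice}
The module $(\tau-1)W_s$ contains no non-zero $G_\Q$-stable submodule.
\end{lemma}

\begin{proof}
This module is the image of $F_\pp e_{-s}$, so it is orthogonal to $e_{-s}$. A stable submodule of it is then orthogonal to $\OO[G_\Q]e_{-s}=T_s$.
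\end{proof}

\subsection{Classes that die over $L$}

\begin{proposition}\label{prop:Z}
If $p$ is odd and {\rm(a)} or {\rm(b)} of Theorem \ref{thm:sha} holds, then $H^1(L/\Q,W_\pm)=0$.
\end{proposition}

\begin{proof}
As $p$ is odd, it suffices to treat $H^1(L/K,W_\pm)$.

Assume (a). Being odd, $\bar\rho$ is absolutely irreducible. It is enough to find a scalar $\neq1$ in $\bar\rho(G_K)$: its Teichm\"uller lift lies in the image of $G_K$, and Sah's lemma applies. Let $H:=\bar\rho(G_\Q)\cap\mathrm{SL}_2$. Either $K\subset\Q(\mu_p)$ or $K$ ramifies at a prime not dividing $Np$, so $H\subset\bar\rho(G_K)$. If $|H|$ is even then $-1\in H$. Otherwise $H$ is triangular over $\overline{\mathbb F}_p$ by Dickson's classification, hence diagonal by Clifford's theorem. It is not scalar, since $\bar\rho(G_\Q)/H$ is cyclic. An element $w\in\bar\rho(G_\Q)$ whose determinant generates $\mathbb F_p^\times$ must then swap the two eigenlines of $H$. So $\bar\rho$ is induced from the quadratic subfield of $\Q(\mu_p)$, and (a) forces $p>3$. The scalar $w^2=-\det w\neq1$ lies in $\bar\rho(G_K)$.

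Assume (b). The kernel $P$ of $(\psi_1,\psi_2)$ on $\Gal(L/K)$ is a pro-$p$ group, and the quotient $\Delta$ has order prime to $p$. Hence $H^1(L/K,\psi_i)=\operatorname{Hom}_\Delta(P,\psi_i)$. The graded pieces of the congruence filtration of $P$ embed in $\operatorname{End}(T_+/\varpi T_+)$, whose constituents are $1$ and $(\psi_1/\psi_2)^{\pm1}$. By (b) they share no $\mathbb F_p[\Delta]$-constituent with $\psi_i$. So $H^1(L/K,\psi_i)=0$ for $i=1,2$, and we conclude by d\'evissage.
\end{proof}

\section{Heegner cycles and Kolyvagin classes}

We recall Heegner cycles in a form that involves no projectors, and hence makes sense for all $p$. Then we define their derivatives.

\subsection{Heegner cycles}\label{ss:cycles}

Put $r:=k/2-1$. Let $Y$ be the affine modular curve of full level $Np^2$ over $\Q$, with universal curve $\mathcal E$, and let $\mathcal F:=\Sym^{2r}(T_p\mathcal E)(-r)$. A zero-cycle on $Y$ with coefficients in $\mathcal F$, defined over a field $E$, has a class in $H^2(Y_E,\mathcal F(1))$. Since $Y$ is affine, it has an Abel--Jacobi image in $H^1\bigl(E,H^1(Y_{\overline E},\mathcal F(1))\bigr)$. Fix a non-zero Galois-equivariant map $H^1(Y_{\overline\Q},\mathcal F(1))\to V$ that factors rationally through the $f$-isotypic part at level $\Gamma_0(N)$. Its image spans a lattice $T$, and we scale the map so that $T\subset T_+\cap T_-$.

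Fix an ideal $\mathcal N$ with $\OO_K/\mathcal N\simeq\Z/N\Z$. For $n$ prime to $N$ let $A_n:=\mathbb C/(\Z+n\OO_K)$, and let $K_n$ be the ring class field of conductor $n$. If $p^t\,\|\,n$, the endomorphism $p^t\sqrt{-D}$ of $T_pA_n$ gives an element of $\Sym^2(T_pA_n)(-1)$. Take its $r$-th power and sum over the level structures that induce the subgroup $A_n[\mathcal N]$. This is a zero-cycle over $K_n$, and its Abel--Jacobi image is a class $y_n\in H^1(K_n,T)$.

Rationally, and up to a non-zero constant and a $p$-adic unit, $y_n$ is the Heegner cycle of \cite{Ne}; see \cite{JLZ} for this description. For $k=2$ it is the Kummer image of a Heegner point. Let $C$ be the least power of $p$ that kills $H^0(K^{\rm ab},V/T)$. It kills the torsion of every $H^1(K_n,T)$. We replace each $y_n$ by $Cy_n$, so that linear relations valid over $V$ hold over $T$, and we put $y_0:=\cores_{K_1/K}y_1$.

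Let $\ell\nmid mNp$ be inert in $K$, and let $\phi\in G_\Q$ be any Frobenius element at $\ell$. Ring class fields are generalized dihedral over $\Q$, so $\phi^2$ acts trivially on all of them. We have:
\begin{enumerate}
\item[(H1)] $\cores_{K_{m\ell}/K_m}y_{m\ell}=b_\ell\,y_m$;
\item[(H2)] $y_{m\ell}(\phi^2)=\phi\cdot y_m(\phi^2)$ in $T/(\phi^2-1)T$;
\item[(H3)] $\tau y_n=-\epsilon\,\gamma y_n$, for an element $\gamma\in\Gal(K^{\rm ab}/K)$ independent of $n$;
\item[(H4)] $y_n$ lies in $H^1_f$ at every prime above $p$.
\end{enumerate}
The first three are \cite[Propositions 6.1 and 6.2]{Ne} (for $k=2$, \cite[Propositions 3.7 and 5.3]{Gr}) in the present normalization, in which $\sqrt{-D}$ is transported along isogenies by conjugation. Indeed, the $\ell+1$ curves that are $\ell$-isogenous to $A_m$ are the conjugates of $A_{m\ell}$ over $K_m$, and the resulting Hecke operator acts on $V$ as $b_\ell$. Modulo a prime above $\ell$ each of these isogenies becomes the Frobenius map. So the cycle of conductor $m\ell$ reduces to the Frobenius conjugate of the cycle of conductor $m$, which gives (H2). Property (H4) holds because Abel--Jacobi images lie in $H^1_g$ (\cite[Theorem B]{NN}). Finally, by weights, every class in $H^1(K_n,T)$ is unramified outside $Np$.

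\subsection{Kolyvagin classes}\label{ss:classes}

Let $S_1(M)$ be the set of primes $\ell\nmid NDp$ having a Frobenius element $\phi_\ell$ that acts as $\tau$ on $K$, on $T/p^M$ and on $T_\pm/p^M$. It is infinite, and $p^M$ divides $\ell+1$ and $b_\ell$ for $\ell\in S_1(M)$. We fix $\phi_\ell$ once, for the largest possible $M$, and a generator $\sigma_\ell$ of tame inertia at the same prime. If $\ell\,\|\,n$, then $\sigma_\ell$ generates $G_\ell:=\Gal(K_n/K_{n/\ell})$, which has order $\ell+1$.

For $n\in S_j(M)$ put $D_\ell:=\sum_{i=1}^\ell i\sigma_\ell^i$, $D_n:=\prod_{\ell|n}D_\ell$ and $P(n):=\mathbf ND_ny_n$. Here $\mathbf N$ is a fixed sum of lifts to $\Gal(K^{\rm ab}/K)$ of the elements of $\Gal(K_1/K)$. By (H1) and the identity $(\sigma_\ell-1)D_\ell=\ell+1-\sum_i\sigma_\ell^i$, the class $P(n)$ is invariant under $\Gal(K_n/K)$ modulo $p^M$. By (H3) and $\tau D_\ell\tau^{-1}\equiv-D_\ell$, we have
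\begin{equation}\label{eq:sign}
\tau P(n)\equiv s_jP(n)\pmod{p^M}.
\end{equation}

The kernel and cokernel of $\res:H^1(K,T/p^M)\to H^1(K_n,T/p^M)^{\Gal(K_n/K)}$ are killed by $C$. As in \cite{Ne}, we therefore get well-defined classes
\[ \tilde c_M(n):=C\cdot\res^{-1}\bigl(CP(n)\bigr),\qquad c_M(n):=\cores_{K/\Q}\tilde c_M(n)\in H^1(\Q,T_{s_j}/p^M), \]
which are compatible as $M$ varies. Identify $T_s/p^M$ with $W_s[p^M]$. If the image $c$ of $c_M(n)$ in $H^1(\Q,W_{s_j})$ is non-zero for some $M$, put
\[ \omega(n):=\len(\OO/p^M)-\len(\OO c). \]
This does not depend on such an $M$. If there is none, put $\omega(n):=\infty$.

In the setting of \cite{McC} and \cite{Ma} one has $C=1$, and this is the usual index. There the limit in our definition of $M_j$ changes nothing, by \cite[Proposition 5.2]{McC} and \cite[Proposition 7.8]{Ma}; we shall not use this fact.

\section{Local behaviour of Kolyvagin classes}

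We need two local results that are uniform in $n$ and $M$. We prove both, since the usual references restrict $p$ or the Kolyvagin primes.

\subsection{Kolyvagin primes}

\begin{proposition}\label{prop:fs}
Let $n=m\ell\in S_j(M)$ with $\ell$ prime. In $T/p^M$ we have
\[ \tilde c_M(n)(\sigma_\ell)=\tau\cdot\tilde c_M(m)(\phi_\ell^2),\qquad2\,\tilde c_M(n)(\phi_\ell^2)=0. \]
\end{proposition}

\begin{proof}
Write $\sigma=\sigma_\ell$, $\phi=\phi_\ell$, $\Phi=\phi^2$ and $\nu=\sum_{i=0}^\ell\sigma^i\in\Z[G_\ell]$. Let $x$ be a cocycle representing $P(m)$, and let $x':=\mathbf ND_my_n$, so that $P(n)=D_\ell x'$. Relations (H1) and (H2) are stable under conjugation by $G_K$, so they hold for $x'$ and $x$.

By Shapiro's lemma, $x'$ corresponds to a cocycle
\[ U=\sum_{i=0}^\ell U_i\otimes\sigma^i:G_{K_m}\longrightarrow T\otimes\Z[G_\ell], \]
where $U_i|_{G_{K_n}}$ represents $\sigma^ix'$ and the augmentation $\aug U=\sum U_i$ represents $\cores x'$. After changing $U$ by a coboundary we may assume that $\aug U=b_\ell x$. Since $p^M$ divides $b_\ell$ and $\ell+1$, the function $u:=\sum iU_i$ is a cocycle modulo $p^M$. Its restriction to $K_n$ represents $P(n)$. As $C$ kills the kernel of restriction from $K_m$ to $K_n$, we get
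\[ \res_{K_m/K}\tilde c_M(n)=C^2[u],\qquad\res_{K_m/K}\tilde c_M(m)=C^2[x]. \]
Both $\sigma$ and $\Phi$ lie in $G_{K_m}$ and act trivially on $T/p^M$. So it suffices to compute $u(\sigma)$ and $u(\Phi)$.

Evaluating $U$ on the tame relation $\Phi\sigma=\sigma^{\ell^2}\Phi$ gives
\[ (\Phi-1)U(\sigma)-(\ell-1)\nu\,U(\sigma)=(\sigma-1)U(\Phi). \]
The eigenvalues of $\Phi$ have absolute value $\ell$, so $\Phi-1$ and $\Phi-\ell^2$ are injective on $T$. Applying $\aug$, we find $\aug U(\sigma)=0$. Hence $U(\sigma)=(\sigma-1)Q$ for some $Q$, and then
\[ U(\Phi)=(\Phi-1)Q+t\otimes\nu \]
for some $t\in T$. The coefficient of $\sigma^0$ and (H2) show that $t\equiv\phi\,x(\Phi)$ modulo $(\Phi-1)T$. Changing $Q$ by an element of $T\otimes\nu$, we may assume that $t=\phi\,x(\Phi)$. Applying $\aug$ again and using $\phi^2-b_\ell\phi+\ell=0$, we get
\[ (\Phi-1)\aug Q=\bigl(b_\ell-(\ell+1)\phi\bigr)x(\Phi)=-\ell\phi^{-1}(\Phi-1)x(\Phi). \]
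Therefore, modulo $p^M$, we have $u(\sigma)=\aug Q=\tau\,x(\Phi)$ and $u(\Phi)=\frac{\ell(\ell+1)}2t$.
\end{proof}

\subsection{Primes above $p$}

\begin{proposition}\label{prop:atp}
Let $v\,|\,p$ be a prime of $K$. There is a power $C'$ of $p$, independent of $n$ and $M$, such that $\loc_v\tilde c_M(n)$ is orthogonal to $C'H^1_f(K_v,T)$ under the Tate pairing modulo $p^M$.
\end{proposition}

\begin{proof}
The extension $K_n/K$ is unramified at $v$. By (H4) and the projection formula, it suffices to find $C'$ with $C'H^1_f(K_v,T)\subset\cores H^1_f(E,T)$ for all finite unramified $E/K_v$.

Since $H^1_e=H^1_f$, the space $H^1_f(K_v,V)$ is spanned by finitely many classes $\exp(d)$ with $d\in(B_{\rm dR}\otimes V)^{G_{K_v}}$. Fix one, and choose $h\geq1$ with $d\in t^{-h}B^+_{\rm dR}\otimes V$. The exponential is the connecting map of the fundamental exact sequence of Banach representations
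\[ 0\longrightarrow V\longrightarrow t^{-h}(B^+_{\rm cris})^{\varphi=p^h}\otimes_{\Q_p}V\longrightarrow(t^{-h}B^+_{\rm dR}/B^+_{\rm dR})\otimes_{\Q_p}V\longrightarrow0. \]
The set $W(\overline{\mathbb F}_p)d$ is bounded in the right-hand term. By the open mapping theorem it has a bounded set of lifts. The Galois translates of these lifts also form a bounded set, because $G_{K_v}$ is compact. So there is one lattice in $V$ such that, for every $E$ and every $a\in W(\overline{\mathbb F}_p)\cap E$, the class $\exp_E(ad)$ has a cocycle with values in that lattice. As $E/K_v$ is unramified, we can choose $a$ of trace $1$, and then $\cores\exp_E(ad)=\exp(d)$. The claim follows, since the torsion of $H^1(K_v,T)$ is finite.
\end{proof}

\section{Patched Selmer groups and Tate duality}

We now let $M$ tend to infinity along $\UU$, following \cite{Sw}.

\subsection{Patched Selmer groups}

Let $\mathcal L$ be the ultraproduct of the sets $S_1(M)$. From now on $\ell=(\ell_M)$ denotes an element of $\mathcal L$, and $\nn$, $\mm$ denote finite subsets of $\mathcal L$. A subset $\nn$ with $j$ elements is the same as a sequence $n_M\in S_j(M)$, taken modulo $\UU$. For $\ell\notin\nn$ we write $\nn\ell$ for $\nn\cup\{\ell\}$.

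Let $\Sigma$ be the set of places dividing $NDp\infty$. For $A=T_s/p^m=W_s[p^m]$, let $\HH_\nn(A)$ be the ultraproduct of the subgroups of $H^1(\Q,A)$ of classes unramified outside $\Sigma$ and $n_M$. These subgroups have bounded order, so $\HH_\nn(A)$ is finite. Put
\[ \HH_\nn(T_s):=\varprojlim_m\HH_\nn(T_s/p^m),\qquad\HH_\nn(W_s):=\varinjlim_m\HH_\nn(W_s[p^m]),\qquad\HH_\nn(V_s):=\HH_\nn(T_s)\otimes_\OO F_\pp. \]
Ultraproducts are exact, so there are exact sequences
\[ 0\longrightarrow H^0(\Q,W_s)/p^m\longrightarrow\HH_\nn(W_s[p^m])\longrightarrow\HH_\nn(W_s)[p^m]\longrightarrow0. \]
As $H^0(\Q,W_s)$ is finite, it follows that $\HH_\nn(W_s)$ is cofinitely generated, with maximal divisible submodule $\HH_\nn(T_s)\otimes_\OO\DD$. For the same reason $\HH_\nn(W_s)$ injects into the ultrapower of $H^1(\Q,W_s)$.

These groups have localization maps to the usual local cohomology at each $v\in\Sigma$. At $\ell\in\mathcal L$ they map to the groups $\HH(\Q_\ell,-)$ obtained in the same way from $H^1(\Q_{\ell_M},A)$. For $M\geq m$, evaluation at $\phi_{\ell_M}$ and $\sigma_{\ell_M}$ identifies the latter group with $A/(\tau-1)A\oplus A^{\tau=-1}$. Hence $x\mapsto(x(\phi_\ell^2),x(\sigma_\ell))$ gives an isomorphism
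\begin{equation}\label{eq:local}
\HH(\Q_\ell,T_s)/{\rm torsion}\;\simeq\;\varpi^{\beta_s}\OO e_s\oplus\OO e_{-s}.
\end{equation}
The two summands span the \emph{unramified} and the \emph{transverse} line of $\HH(\Q_\ell,V_s)$. The image of each line in $\HH(\Q_\ell,W_s)$ is the corresponding summand tensored with $\DD$.

The Tate pairing is symmetric and perfect on \eqref{eq:local}. Both lines are isotropic. Indeed, over the unramified quadratic extension a class on either line has the form $\chi\otimes e$ with $\chi$ a character, and the pairing on $T_s$ is alternating. They are therefore the only isotropic lines.

Let $\Sel(\nn,V_s)\subset\HH_\nn(V_s)$ be cut out by the Bloch--Kato conditions at $\Sigma$ and the transverse conditions at $\nn$. Propagating these conditions defines $\Sel(\nn,T_s)$ and $\Sel(\nn,W_s)$. At each place, including $\infty$, the conditions for $T_s$ and $W_s$ are exact annihilators. The conditions for $T_s$ are saturated, so
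\[ \Sel(\nn,W_s)_{\rm div}=\Sel(\nn,T_s)\otimes_\OO\DD. \]
Moreover $\Sel(\emptyset,W_s)=H^1_f(\Q,W_s)$. We write $h_s(\nn)$ for the corank of $\Sel(\nn,W_s)$, $d_{s,t}(\nn)$ for its invariants, and $\lambda_s(\nn)$ for the sum of the finite invariants.

\subsection{Changing one local condition}

Call $\nn$ and $\nn'$ \emph{adjacent} if their symmetric difference is a single element $\ell$. Then $\loc_\ell$ maps each of $\Sel(\nn,W_s)$ and $\Sel(\nn',W_s)$ to its own copy of $\DD$, and the two maps have the same kernel.

\begin{lemma}\label{lem:step}
The map $\loc_\ell$ is non-zero on exactly one of $\Sel(\nn,V_s)$ and $\Sel(\nn',V_s)$. Suppose that it is the first, and that $\Sel(\nn,T_s)$ maps onto $\varpi^a$ times the relevant summand of \eqref{eq:local}. Then:
\begin{enumerate}
\item $\loc_\ell\Sel(\nn,W_s)=\DD$ and $\loc_\ell\Sel(\nn',W_s)$ has length $a$; in particular $h_s(\nn')=h_s(\nn)-1$;
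\item if $h_s(\nn)=1$, then the kernel of $\loc_\ell$ on $\Sel(\nn,W_s)_{\rm div}$ is cyclic of length $a$, and $\lambda_s(\nn')=\lambda_s(\nn)+2a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_T\subset\HH(\Q_\ell,T_s)$ and $I_W\subset\HH(\Q_\ell,W_s)$ be the images of the Selmer groups with no condition at $\ell$. They are exact annihilators. For finite coefficients this is Poitou--Tate duality (\cite[Theorem 2.3.4]{MR}), and it passes to the ultraproduct and to the limit over $m$ because all the groups involved are finite.

The divisible part of $I_W$ is the image of $I_T\otimes\DD$. It follows that $I_T$ has rank $1$ and is isotropic. So it spans one of the two lines, say the one that defines $\Sel(\nn,V_s)$. Then $I_T=\loc_\ell\Sel(\nn,T_s)$, and the first assertion follows. The images in (1) are the intersections of $I_W=I_T^\perp$ with the two copies of $\DD$, which gives (1). If $h_s(\nn)=1$, then $\loc_\ell$ is multiplication by $\varpi^a$ on the divisible part. So the common kernel has length $\lambda_s(\nn)+a$, and (2) follows from (1).
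\end{proof}

\subsection{Choice of primes}

\begin{lemma}\label{lem:cheb}
Fix $\nn$. Each of the following can be achieved by some $\ell\notin\nn$.
\begin{enumerate}
\item Finitely many given non-zero elements of $\HH_\nn(V_+)$ and $\HH_\nn(V_-)$ all have non-zero localization at $\ell$.
\item A given non-zero $x\in\Sel(\nn,V_{-s})$ has $\loc_\ell x\neq0$, while $\loc_\ell\Sel(\nn,W_s)=0$.
\item If $Z_+=Z_-=0$: given at most one non-zero class in each of $\Sel(\nn,W_+)$ and $\Sel(\nn,W_-)$, these classes have non-zero localization at $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf G$ be the ultrapower of $G_L$. A patched class $c$ can be evaluated at $\bg=(g_M)\in\mathbf G$. The value $c(\bg)$ is additive and $G_\Q$-equivariant in $\bg$.

Given $\bg$, use Chebotarev's theorem to choose $\ell_M\in S_1(M)$, prime to $n_M$, with Frobenius $\tau g_M$ in a finite Galois extension that splits $W_\pm[p^M]$ and all classes in $H^1(\Q,W_\pm[p^M])$ unramified outside $\Sigma$ and $n_M$. Let $c\in\HH_\nn(W_s)$ be trivial at $\infty$, as Selmer classes and divisible classes are. Since $c(\tau\bg)=c(\tau)+\tau c(\bg)$, we have
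\begin{equation}\label{eq:cheb}
\loc_\ell c=0\iff c(\bg)\in(\tau-1)W_s.
\end{equation}
The same criterion follows for $V_s$. It remains to choose $\bg$.

(1) Let $x\in\HH_\nn(T_s)$ satisfy $x(\mathbf G)\subset(\tau-1)V_s$. By irreducibility $x(\mathbf G)=0$. So for every $m$ the class $x$ modulo $p^m$ is represented by classes inflated from $\Gal(L/\Q)$. By Lemma \ref{lem:image}(3) and Sah's lemma, $x$ is torsion. Hence each given element defines a non-zero homomorphism $\mathbf G\to V_s/(\tau-1)V_s$. A group is not the union of the kernels of finitely many non-zero homomorphisms to torsion-free abelian groups, so a suitable $\bg$ exists.

(2) Let $x_1,\dots,x_h$ be a basis of $\Sel(\nn,V_s)$. The image of $(x,x_1,\dots,x_h):\mathbf G\to V_{-s}\oplus V_s^h$ is a $\Z_p[G_\Q]$-submodule. By Lemma \ref{lem:image}(1), its $\Q_p$-span is the direct sum of its projections to $V_{-s}$ and $V_s^h$. Using (1), we find $\bg$ with $x(\bg)\notin(\tau-1)V_{-s}$ and all $x_i(\bg)=0$. Then $\Sel(\nn,W_s)_{\rm div}$ vanishes at $\bg$, and all of $\Sel(\nn,W_s)$ vanishes at $\bg^{p^a}$ for large $a$.

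(3) Let $c\in\Sel(\nn,W_s)$ satisfy $c(\mathbf G)\subset(\tau-1)W_s$. Lemma \ref{lem:lattice} gives $c(\mathbf G)=0$. Then $c$ is unramified outside $\Sigma$, so it is an ordinary Selmer class, and it lies in $Z_s=0$. Hence for $c\neq0$ the right-hand side of \eqref{eq:cheb} defines a proper subgroup of $\mathbf G$. A group is not the union of two proper subgroups.
\end{proof}

By Lemmas \ref{lem:step} and \ref{lem:cheb}(1), for finitely many sets $\nn_i$ there is an $\ell$ outside all of them such that
\begin{equation}\label{eq:lower}
h_s(\nn_i\ell)=|h_s(\nn_i)-1|\quad\text{for all $i$ and both signs $s$.}
\end{equation}

\subsection{Kolyvagin systems}

\begin{definition}\label{def:KS}
Fix a sign $s_0$, and put $s_j:=(-1)^js_0$ and $s(\nn):=s_{|\nn|}$. A \emph{Kolyvagin system} of sign $s_0$ is a family of classes $\kappa(\nn)\in\Sel(\nn,V_{s(\nn)})$ such that, for all $\ell\notin\nn$,
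\begin{equation}\label{eq:KS}
\kappa(\nn\ell)(\sigma_\ell)=\pm\kappa(\nn)(\phi_\ell^2)\quad\text{in }V.
\end{equation}
Let $\omega(\nn)\in\Z\cup\{\infty\}$ be the supremum of the integers $w$ such that $\varpi^{-w}\kappa(\nn)$ comes from $\Sel(\nn,T_{s(\nn)})$. Put $M_J(\mm):=\min\{\omega(\nn)\mid\nn\supset\mm,\ |\nn|=J\}$ and $M_J:=M_J(\emptyset)$.
\end{definition}

These minima exist by Proposition \ref{prop:exact} below.

\begin{proposition}\label{prop:KS}
The classes $c_m(n_M)$ patch to a Kolyvagin system $\kappa$ of sign $-\epsilon$, and $\omega(\nn)=\lim_\UU\omega(n_M)$. In particular its numbers $M_J(\mm)$ are those of the introduction, and Kolyvagin's conjecture says that $\kappa\neq0$.
\end{proposition}

\begin{proof}
The classes $\tilde c_m(n_M)$ and $c_m(n_M)$ are unramified outside $\Sigma$ and $n_M$ and are compatible in $m$. They define a patched class $\tilde\kappa(\nn)$ over $K$ and a class $\kappa(\nn)\in\HH_\nn(T_{s(\nn)})$. By \eqref{eq:sign}, the restriction of $\kappa(\nn)$ to $K$ is $2\tilde\kappa(\nn)$ modulo torsion. Proposition \ref{prop:fs} then gives \eqref{eq:KS} and the transverse conditions. By Proposition \ref{prop:atp}, $\loc_v\tilde\kappa(\nn)$ is orthogonal to $H^1_f(K_v,V)$ for $v\,|\,p$, so it belongs to this subspace. At the other places of $\Sigma$ the cohomology of $V_s$ vanishes. Finally, $\omega(\nn)$ and $\lim_\UU\omega(n_M)$ both equal the length of the kernel of the map $\DD\to\HH_\nn(W_{s(\nn)})$ defined by $\kappa(\nn)$.
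\end{proof}

\section{On the structure of Shafarevich--Tate groups}

In \S\S\ref{ss:exact}--\ref{ss:lemmas}, $\kappa$ is any non-zero Kolyvagin system. We compute all its indices and then deduce Theorem \ref{thm:sha}.

\subsection{An exact formula for the indices}\label{ss:exact}

Call $\nn$ a \emph{core vertex} if $h_+(\nn)+h_-(\nn)=1$. Put $\lambda(\nn):=\lambda_+(\nn)+\lambda_-(\nn)$ and $B_J:=\sum_{j<J}\beta_{s_j}$.

\begin{proposition}\label{prop:exact}
For every $\nn$, the corank $h_{s(\nn)}(\nn)$ is odd and $h_{-s(\nn)}(\nn)$ is even. The class $\kappa(\nn)$ is non-zero if and only if $\nn$ is a core vertex. There is a constant $\delta$ such that
\[ \omega(\nn)=\delta+B_{|\nn|}+\tfrac12\lambda(\nn) \]
for every core vertex $\nn$.
\end{proposition}

\begin{proof}
\emph{Step 1: non-zero classes occur only at core vertices.} Suppose that $\kappa(\nn)\neq0$ and put $s=s(\nn)$. If $h_{-s}(\nn)>0$, choose $\ell$ such that $\loc_\ell$ is non-zero on $\kappa(\nn)$ and on $\Sel(\nn,V_{-s})$. By \eqref{eq:KS} it is also non-zero on $\kappa(\nn\ell)\in\Sel(\nn\ell,V_{-s})$. This contradicts Lemma \ref{lem:step}, so $h_{-s}(\nn)=0$.

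Now choose any $\ell$ with $\loc_\ell\kappa(\nn)\neq0$. Then $\kappa(\nn\ell)\neq0$, and the same argument gives $h_s(\nn\ell)=0$. Hence $h_s(\nn)=1$. This proves the parity statement at one vertex. It follows at all vertices, since passing to an adjacent one changes both coranks by $1$ and reverses $s(\nn)$.

\emph{Step 2: adjacent core vertices.} Let $\nn$ and $\nn\ell$ be core vertices and $s=s(\nn)$. Let $x$ and $x'$ generate $\Sel(\nn,T_s)$ and $\Sel(\nn\ell,T_{-s})$ modulo torsion. By Lemma \ref{lem:step} and \eqref{eq:local} there are integers $a,a'\geq0$ such that, up to units,
\[ x(\phi_\ell^2)=\varpi^{a+\beta_s}e_s,\qquad x'(\sigma_\ell)=\varpi^{a'}e_s. \]
The same lemma gives $\lambda_s(\nn\ell)=\lambda_s(\nn)+2a$ and $\lambda_{-s}(\nn)=\lambda_{-s}(\nn\ell)+2a'$. By \eqref{eq:KS} we have $\omega(\nn)+a+\beta_s=\omega(\nn\ell)+a'$. So $\kappa(\nn)$ and $\kappa(\nn\ell)$ vanish together, and otherwise
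\[ \omega(\nn\ell)-\omega(\nn)=\beta_s+\tfrac12\bigl(\lambda(\nn\ell)-\lambda(\nn)\bigr). \]

\emph{Step 3: connectedness.} It remains to join two distinct core vertices $\nn$, $\nn'$ by a chain of adjacent core vertices. We use induction on the size of their symmetric difference. Let $\nn_1$ be adjacent to $\nn$ and one step closer to $\nn'$. If $\nn_1$ is a core vertex, we are done by induction. Otherwise its coranks are $2$ and $1$. Choose $\ell$ satisfying \eqref{eq:lower} for $\nn$, $\nn_1$ and $\nn'$. Then $\nn\ell$, $\nn_1\ell$ and $\nn'\ell$ are core vertices. So $\nn$ is joined to $\nn_1\ell$ through $\nn\ell$, and $\nn'$ is joined to $\nn'\ell$. The inductive hypothesis applies to $\nn_1\ell$ and $\nn'\ell$.
\end{proof}

\subsection{Minimizing the indices}\label{ss:lemmas}

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item If $\nn$ and $\nn'$ are adjacent, then $d_{s,t+1}(\nn)\leq d_{s,t}(\nn')$ for all $s$ and $t$.
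\item If $Z_+=Z_-=0$, then for every $\nn$ there is $\ell\notin\nn$ with the following property for both signs $s$. Let $d_1,d_2,\dots$ be the invariants of $\Sel(\nn,W_s)$. If $d_1=\infty$, then those of $\Sel(\nn\ell,W_s)$ are $d_2,d_3,\dots$. If $d_1<\infty$, then $d_1=d_2$ and they are $\infty,d_3,d_4,\dots$.
\item If $Z_+=Z_-=0$, then the finite invariants of $\Sel(\nn,W_s)$ occur in equal pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $S'\subset S$ be cofinitely generated modules such that $S/S'$ embeds in $\DD$. The number of invariants of $S$ exceeding $a$ is the minimal number of generators of $\varpi^aS^\vee$, where $S^\vee$ is the Pontryagin dual. The surjection $\varpi^aS^\vee\to\varpi^aS'^\vee$ has cyclic kernel, so $d_{t+1}(S)\leq d_t(S')\leq d_t(S)$. Apply this to the common kernel of $\loc_\ell$ inside each of the two Selmer groups.

(2) For each $s$ choose a direct summand $S_s\simeq\OO/\varpi^{d_1}$ of $\Sel(\nn,W_s)$. Apply Lemma \ref{lem:cheb}(3) to generators of those $S_s[\varpi]$ that are non-zero. Then $\loc_\ell$ is injective on $S_s$ and maps it onto $\loc_\ell\Sel(\nn,W_s)$. So the kernel $S'$ of $\loc_\ell$ is a complement of $S_s$, and its invariants are $d_2,d_3,\dots$.

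If $d_1=\infty$, then $a=0$ in Lemma \ref{lem:step}, and so $\Sel(\nn\ell,W_s)=S'$. If $d_1<\infty$, then $h_s(\nn\ell)=1$, and the lemma applies to the pair $\nn\ell$, $\nn$ with $a=d_1$. Thus $S'':=S'\cap\Sel(\nn\ell,W_s)_{\rm div}$ is cyclic of length $d_1$. Hence $d_2=d_1$ and $S''$ is a direct summand of $S'$. The quotient of $\Sel(\nn\ell,W_s)$ by its divisible part is $S'/S''$, which has invariants $d_3,d_4,\dots$.

(3) Iterate (2).
\end{proof}

\begin{proposition}\label{prop:min}
Let $u:=J-|\mm|\geq0$ and $s:=s_J$.
\begin{enumerate}
\item $M_J(\mm)$ is finite if and only if $h_s(\mm)\leq u+1$ and $h_{-s}(\mm)\leq u$.
\item If $Z_+=Z_-=0$ and $M_{J+1}(\mm)$ is finite, then
\[ M_J(\mm)-M_{J+1}(\mm)+\beta_s=d_{-s,u+1}(\mm). \]
\end{enumerate}
\end{proposition}

\begin{proof}
For $|\nn|=J$, Proposition \ref{prop:exact} says that
\[ \omega(\nn)=\delta+B_J+\tfrac12\sum_{t>1}d_{s,t}(\nn)+\tfrac12\sum_{t>0}d_{-s,t}(\nn), \]
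both sides being infinite when $\nn$ is not a core vertex. By Lemma \ref{lem:inv}(1),
\begin{equation}\label{eq:MJ}
M_J(\mm)\geq\delta+B_J+\tfrac12\sum_{t>u+1}d_{s,t}(\mm)+\tfrac12\sum_{t>u}d_{-s,t}(\mm).
\end{equation}
So the inequalities in (1) are necessary. Assume them, and adjoin to $\mm$ successively $u$ elements satisfying \eqref{eq:lower}. By the parity statement of Proposition \ref{prop:exact}, the resulting set $\nn$ is a core vertex. This proves (1).

If $Z_+=Z_-=0$, choose these elements by Lemma \ref{lem:inv}(2). Then $d_{\pm,t}(\nn)=d_{\pm,t+u}(\mm)$ whenever the left-hand side is finite. So \eqref{eq:MJ} is an equality. Subtracting the equalities for $J$ and $J+1$, we get
\[ M_J(\mm)-M_{J+1}(\mm)+\beta_s=\tfrac12\bigl(d_{-s,u+1}(\mm)+d_{-s,u+2}(\mm)\bigr). \]
Since $h_{-s}(\mm)\equiv u\pmod2$, these two invariants are equal by Lemma \ref{lem:inv}(3).
\end{proof}

Put $d_j:=d_{-s_j,j+1}(\emptyset)$ for $j\geq0$. If $Z_+=Z_-=0$, then Lemma \ref{lem:inv}(3) and the parity of the coranks give
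\begin{equation}\label{eq:shape}
H^1_f(\Q,W_{-s_0})\simeq\bigoplus_{j\ {\rm even}}(\OO/\varpi^{d_j})^2,\qquad H^1_f(\Q,W_{s_0})\simeq\DD\oplus\bigoplus_{j\ {\rm odd}}(\OO/\varpi^{d_j})^2.
\end{equation}

\subsection{Proof of Theorem \ref{thm:sha}}

Let $\kappa$ be the system of Proposition \ref{prop:KS}. Since $y_0$ is non-torsion, $\emptyset$ is a core vertex, and all $M_j$ are finite by Proposition \ref{prop:min}(1). If $Z_+=Z_-=0$, then $N_j=d_j$ by Proposition \ref{prop:min}(2), and \eqref{eq:shape} gives (2).

Conversely, assume (2). For large $J$, comparing lengths and using Proposition \ref{prop:exact},
\[ \tfrac12\lambda(\emptyset)=\sum_{j<J}N_j=M_0-M_J+B_J=\tfrac12\lambda(\emptyset)-\tfrac12\min_\nn\lambda(\nn), \]
where $\nn$ runs over the core vertices with $J$ elements. So $\lambda(\nn)=0$ for one of them, and $\Sel(\nn,W_{-s_J})=0$.

On the other hand, $Z_s\subset\Sel(\nn,W_s)$ for all $\nn$ and $s$. Indeed, a class in $Z_s$ is inflated from a finite quotient of $\Gal(L/\Q)$, and in this quotient $\phi_{\ell_M}=\tau$ for large $M$. The class is trivial at $\infty$, hence at every $\ell\in\mathcal L$. Thus $Z_{-s_J}=0$. Taking $J$ of both parities, we obtain (1).

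Cases (a) and (b) are covered by Proposition \ref{prop:Z}.

Finally, let $A$ be the curve $y^2=x^3-2x$ and let $p=2$. This is the curve 256b1 of Cremona's tables, of analytic rank $1$. By \cite{FH} and \cite{GZ} there are fields $K$ for which $y_0$ is non-torsion. The period lattice of $A$ is rectangular, and half the imaginary period corresponds to the smallest root of $x^3-2x$. So a generator of $(T_2A)^{\tau=-1}$ reduces to the point $(-\sqrt2,0)$, whose conjugates span $A[2]$. Hence $T_+\simeq T_2A$.

Let $P=(-1,1)\in A(\Q)$. The descent homomorphism $A(\Q)\to\Q^\times/\Q^{\times2}$ given by the $x$-coordinate sends $P$ to $-1$ and the torsion subgroup onto $\{1,-2\}$. So $P\otimes\frac12$ is a non-zero element of $H^1_f(\Q,W_+)$. The halves of $P$ are defined over $\Q\bigl(i,\sqrt2,\sqrt{\sqrt2-1}\bigr)$. This is a Galois extension of $\Q(i)$ of degree $4$, unramified outside $2$. It lies in a ray class field of $\Q(i)$ of $2$-power conductor, hence in $\Q(A[2^\infty])$ by complex multiplication. Therefore $Z_+\neq0$, and both (1) and (2) fail.\qed

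\section{On the structure of Selmer groups}

We turn to arbitrary rank, first assuming Kolyvagin's conjecture and then without it.

\subsection{The missing invariants}

Theorem \ref{thm:sel} is the following result for the system of Proposition \ref{prop:KS}.

\begin{theorem}\label{thm:abstract}
Let $\kappa$ be a non-zero Kolyvagin system of sign $s_0$. Then both conclusions of Theorem \ref{thm:sel} hold for the numbers $M_J(\mm)$ attached to $\kappa$, with $-s_0$ in place of $\epsilon$.
\end{theorem}

\begin{proof}
Fix $j$, and put $s:=-s_j$ and $h:=h_s(\emptyset)$. By Proposition \ref{prop:exact}, $h\equiv j\pmod2$. Let $|\mm|=i$. By Proposition \ref{prop:min}(1), the set $\mm$ occurs in \eqref{eq:Nhat} if and only if
\begin{equation}\label{eq:adm}
h_s(\mm)\leq j+i+2,\qquad h_{-s}(\mm)\leq j+i+1.
\end{equation}
The corresponding difference is infinite if and only if $h_s(\mm)=j+i+2$, and this forces $h\geq j+2$. If $Z_+=Z_-=0$, then Proposition \ref{prop:min}(2) and Lemma \ref{lem:inv}(1) give
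\begin{equation}\label{eq:upper}
\beta_{s_j}+M_{j+2i}(\mm)-M_{j+2i+1}(\mm)=d_{s,j+i+1}(\mm)\leq d_{s,j+1}(\emptyset)=d_j.
\end{equation}

We now construct a set $\mm$ that attains this bound. Put $i_1:=\max\{0,(h-j-2)/2\}$. By \eqref{eq:lower} there is a set $\mm_1$ with $i_1$ elements and $h_s(\mm_1)=h-i_1$. Put $i_2:=h_{-s}(\mm_1)$, and adjoin $i_2$ further elements by Lemma \ref{lem:cheb}(2). Each of them lowers $h_{-s}$ by one.

For the sign $s$, at each of these steps $\loc_\ell$ kills $\Sel(\nn,W_s)$. So Lemma \ref{lem:step} applies to the pair $\nn\ell$, $\nn$ with $a=0$. Hence $\loc_\ell:\Sel(\nn\ell,W_s)\to\DD$ is a split surjection with kernel $\Sel(\nn,W_s)$. The resulting set $\mm$ has $i=i_1+i_2$ elements, and
\[ h_{-s}(\mm)=0,\qquad\Sel(\mm,W_s)\simeq\Sel(\mm_1,W_s)\oplus\DD^{i_2}. \]

If $h\geq j+2$, then $h_s(\mm)=j+i+2$. So \eqref{eq:adm} holds and the difference is infinite, as is $d_j$. This completes the proof of (1). If $h\leq j$, then $\mm_1=\emptyset$. Again \eqref{eq:adm} holds, and $d_{s,j+i+1}(\mm)=d_{s,j+1}(\emptyset)$.

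When $Z_+=Z_-=0$, equality therefore holds in \eqref{eq:upper} in both cases. Thus $\widehat N_j=d_j$, and the isomorphisms in (2) follow from \eqref{eq:shape}. For $j\geq\mu$, Proposition \ref{prop:min} with $\mm=\emptyset$ gives $N_j=d_j$.
\end{proof}

\subsection{Ordinary primes}\label{ss:ord}

We keep the assumptions of Theorem \ref{thm:ord}. Let $\Gamma$ be the Galois group of the anticyclotomic $\Z_p$-extension of $K$, and let $\Lambda:=\OO[[\Gamma]]=\OO[[X]]$, where $1+X$ generates $\Gamma$. The group $G_K$ acts on $\Lambda$ through the tautological character $\Psi$, and $\tau$ acts by inverting $\Gamma$.

Let $\alpha$ be the unit root of $x^2-a_px+p^{k-1}$. The Hecke correspondence at $p$ gives the usual relation $\cores y_{np^{t+1}}=a_py_{np^t}-p^{k-2}y_{np^{t-1}}$ for $t\geq1$. So the classes $y^\alpha_{n,t}:=\alpha^{-t}\bigl(y_{np^t}-p^{k-2}\alpha^{-1}y_{np^{t-1}}\bigr)$ are compatible under corestriction. They define
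\[ \mathbf y_n:=\varprojlim_t\cores_{K_{np^t}/K_n}(y^\alpha_{n,t}\otimes1)\in H^1(K_n,T\otimes\Lambda). \]
These classes satisfy (H1), and (H2) with $\phi$ acting as $\phi\otimes1$. Relation (H3) becomes $\tau\mathbf y_n=-\epsilon\Psi(\gamma)^{-1}\gamma\mathbf y_n$.

We use the following known case of Mazur's conjecture: \emph{for infinitely many finite order characters $\chi$ of $\Gamma$, the $\chi$-component of $y_{p^t}$ is non-torsion, where $p^t$ is the conductor of $\chi$.} For $k=2$ this is due to Cornut and Vatsal (\cite{CV}). For $k>2$ it is due to Castella and Hsieh (\cite[Theorem 6.3 and its proof]{CH}); see \cite[\S6]{Cas} for the comparison of their generalized Heegner cycles with the classical ones. It implies that $\mathbf y_1$ is not $\Lambda$-torsion.

Put $\Lambda_b:=\Lambda/(X^b)$. The group $G_{K^{\rm ab}}$ and the elements $\phi_\ell^2$, $\sigma_\ell$ act trivially on $\Lambda_b$. Hence the construction of $\tilde c_M(n)$ and the proof of Proposition \ref{prop:fs} apply to $\mathbf y_n$ and $T\otimes\Lambda_b$, with the same constant $C$ and with $\phi\otimes1$ in place of $\phi$. Patching over $K$ gives classes $\tilde\kappa_b(\nn)\in\HH_\nn(K,V\otimes\Lambda_b)$, compatible in $b$.

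The class $\mathbf y_1$ is a non-torsion element of a finitely generated $\Lambda$-module. By Krull's intersection theorem for the localization at $(X)$, we have $\tilde\kappa_b(\emptyset)\neq0$ for large $b$. The \emph{order of vanishing} is the least $a\geq0$ such that $\tilde\kappa_{a+1}(\nn)\neq0$ for some $\nn$. Since $H^0(K,V)=0$, the sequence
\[ 0\longrightarrow\HH_\nn(K,V)\overset{X^a}\longrightarrow\HH_\nn(K,V\otimes\Lambda_{a+1})\longrightarrow\HH_\nn(K,V\otimes\Lambda_a) \]
is exact. So $\tilde\kappa_{a+1}(\nn)=X^a\tilde\kappa^*(\nn)$ for a unique $\tilde\kappa^*(\nn)\in\HH_\nn(K,V)$, the \emph{coefficient of order $a$}.

\begin{proof}[Proof of Theorem \ref{thm:ord}]
We have $\tau X\equiv-X$ modulo $X^2$ and $\Psi(\gamma)\equiv1$ modulo $X$. So the analogue of \eqref{eq:sign} shows that $\tau$ acts on $\tilde\kappa^*(\nn)$ by the sign $s=(-1)^{a+|\nn|+1}\epsilon$. Put $\kappa^*(\nn):=\cores_{K/\Q}\tilde\kappa^*(\nn)\in\HH_\nn(V_s)$. This family is non-zero. It satisfies \eqref{eq:KS} and the transverse conditions by Proposition \ref{prop:fs}. By Theorem \ref{thm:abstract}, it only remains to check the condition at a prime $v\,|\,p$ of $K$.

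As $a_p$ is a unit, $V|_{G_{\Q_p}}$ has a one-dimensional quotient $V''$ whose character $\chi''$ is an unramified twist of the $(1-k/2)$-th power of the cyclotomic character. This character has infinite order. For every finite extension $E/\Q_p$ we have $H^1_f(E,V)=\ker\bigl(H^1(E,V)\to H^1(E,V'')\bigr)$ (see \cite[Lemma 2]{Fl}). Let $T''$ be the image of $T$ in $V''$. Fix $g\in G_{K_v}$ with $\chi''(g)\neq1$, and put $\theta:=\Psi(g)\chi''(g)-1$. This is a unit of $\Lambda_{a+1}[1/p]$.

By (H4), the image of $y^\alpha_{n,t}$ in $\bigoplus_{w|v}H^1(K_{np^t,w},T'')$ is torsion. So it lies in $\bigoplus_{w|v}H^0(K_{np^t,w},V''/T'')$. Since $K_{np^t}/K$ is abelian, $g$ acts on this module as $\chi''(g)$. Hence $g$ acts as $\Psi(g)\chi''(g)$ on the image of $\mathbf y_n$ in $\bigoplus_{w|v}H^1(K_{n,w},T''\otimes\Lambda_{a+1})$, and likewise on the image of $\mathbf ND_n\mathbf y_n$. The latter is fixed by $g$ modulo $p^M$, so modulo $p^M$ it is killed by $\theta$.

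By Sah's lemma, $\theta$ also kills the kernel of restriction from $K_v$ to $K_{n,w}$ on $H^1(K_v,T''\otimes\Lambda_{a+1}/p^M)$. So $\theta^2$ kills the image of $\tilde c_M(n)$ in this group, for all $n$ and $M$. It follows that $\tilde\kappa_{a+1}(\nn)$ maps to zero in $H^1(K_v,V''\otimes\Lambda_{a+1})$. Since $H^0(K_v,V'')=0$, multiplication by $X^a$ embeds $H^1(K_v,V'')$ in this group. Therefore $\tilde\kappa^*(\nn)$ maps to zero in $H^1(K_v,V'')$, that is, $\loc_v\tilde\kappa^*(\nn)\in H^1_f(K_v,V)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} S. Bloch and K. Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

\bibitem{BCGS} A. Burungale, F. Castella, G. Grossi and C. Skinner, \emph{Non-vanishing of Kolyvagin systems and Iwasawa theory}, arXiv:2312.09301.

\bibitem{Car} H. Carayol, \emph{Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986), 409--468.

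\bibitem{Cas} F. Castella, \emph{On the $p$-adic variation of Heegner points}, J. Inst. Math. Jussieu \textbf{19} (2020), 2127--2164.

\bibitem{CH} F. Castella and M.-L. Hsieh, \emph{Heegner cycles and $p$-adic $L$-functions}, Math. Ann. \textbf{370} (2018), 567--628.

\bibitem{CV} C. Cornut and V. Vatsal, \emph{Nontriviality of Rankin--Selberg $L$-functions and CM points}, $L$-functions and Galois representations, Cambridge Univ. Press, 2007, 121--186.

\bibitem{DR} E. Da Ronche, \emph{Kolyvagin's conjecture for modular forms at non-ordinary primes}, arXiv:2503.09955.

\bibitem{Fl} M. Flach, \emph{A generalisation of the Cassels--Tate pairing}, J. Reine Angew. Math. \textbf{412} (1990), 113--127.

\bibitem{FH} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. \textbf{142} (1995), 385--423.

\bibitem{Gr} B. H. Gross, \emph{Kolyvagin's work on modular elliptic curves}, $L$-functions and arithmetic, Cambridge Univ. Press, 1991, 235--256.

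\bibitem{GZ} B. H. Gross and D. B. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{Ho} B. Howard, \emph{The Heegner point Kolyvagin system}, Compos. Math. \textbf{140} (2004), 1439--1472.

\bibitem{JLZ} D. Jetchev, D. Loeffler and S. L. Zerbes, \emph{Heegner points in Coleman families}, Proc. Lond. Math. Soc. \textbf{122} (2021), 124--152.

\bibitem{Ki1} C.-H. Kim, \emph{A higher Gross--Zagier formula and the structure of Selmer groups}, arXiv:2203.12161.

\bibitem{Ki2} C.-H. Kim, \emph{On the arithmetic of Tate--Shafarevich groups via Kolyvagin's conjecture}, arXiv:2609.15328.

\bibitem{Ko1} V. A. Kolyvagin, \emph{On the structure of Shafarevich--Tate groups}, Algebraic geometry (Chicago, 1989), Lecture Notes in Math. 1479, Springer, 1991, 94--121.

\bibitem{Ko2} V. A. Kolyvagin, \emph{On the structure of Selmer groups}, Math. Ann. \textbf{291} (1991), 253--259.

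\bibitem{LW} T. Lawson and C. Wuthrich, \emph{Vanishing of some Galois cohomology groups for elliptic curves}, Elliptic curves, modular forms and Iwasawa theory, Springer, 2016, 373--399.

\bibitem{LZ} A. Lei and L. Zhao, \emph{Kolyvagin's conjecture at non-ordinary primes}, arXiv:2609.13088.

\bibitem{LPV} M. Longo, M. R. Pati and S. Vigni, \emph{Kolyvagin's conjecture for modular forms}, preprint, 2024.

\bibitem{LV} M. Longo and S. Vigni, \emph{The Tamagawa number conjecture and Kolyvagin's conjecture for motives of modular forms}, arXiv:2211.04907.

\bibitem{MZ} L. Marannino and F. Zerman, \emph{The Heegner point ultra-Kolyvagin system}, arXiv:2612.20947.

\bibitem{Ma} D. Masoero, \emph{On the structure of Selmer and Shafarevich--Tate groups of higher weight modular forms}, arXiv:1611.03975.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no. 799.

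\bibitem{McC} W. G. McCallum, \emph{Kolyvagin's work on Shafarevich--Tate groups}, $L$-functions and arithmetic, Cambridge Univ. Press, 1991, 295--316.

\bibitem{Ne} J. Nekov\'a\v r, \emph{Kolyvagin's method for Chow groups of Kuga--Sato varieties}, Invent. Math. \textbf{107} (1992), 99--125.

\bibitem{NN} J. Nekov\'a\v r and W. Nizio\l, \emph{Syntomic cohomology and $p$-adic regulators for varieties over $p$-adic fields}, Algebra Number Theory \textbf{10} (2016), 1695--1790.

\bibitem{Ri} K. A. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Modular functions of one variable V, Lecture Notes in Math. 601, Springer, 1977, 17--51.

\bibitem{Sa} T. Saito, \emph{Weight-monodromy conjecture for $\ell$-adic representations associated to modular forms}, The arithmetic and geometry of algebraic cycles, Kluwer, 2000, 427--431.

\bibitem{Sw} N. Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, arXiv:2012.11771.

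\bibitem{Zh} W. Zhang, \emph{Selmer groups and the indivisibility of Heegner points}, Camb. J. Math. \textbf{2} (2014), 191--253.

\end{thebibliography}

\end{document}
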